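# The optimal sparsity of oblivious subspace injections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how sparse an oblivious subspace injection can be. For every fixed injectivity $\alpha\in(0,1)$, an injection of $d$-dimensional subspaces into $m$ dimensions needs $\Theta\big(\sqrt{\log d/\log(m/d)}\big)$ nonzero entries per column, provided $C_\alpha d\le m\le d^2$ and the ambient dimension is at least $d^2$. The lower bound holds for every distribution. It settles the problem of Huang, Rudelson and Tikhomirov on constant-sparsity injections, and it removes both the overlap hypothesis and the $\log\log d$ loss from the best previous lower bound.

## 1. Introduction

Following Camaño, Epperly, Meyer and Tropp [2], a random matrix $\Pi\in\mathbb R^{m\times n}$ is a *$(d,\alpha)$-oblivious subspace injection* (OSI) if:

- $\mathbb E\|\Pi y\|^2=\|y\|^2$ for every $y$;
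- for every $d$-dimensional subspace $V$, with probability at least $19/20$, all $y\in V$ satisfy $\|\Pi y\|^2\ge\alpha\|y\|^2$.

This one-sided property suffices for constant-factor guarantees in sketched least squares, the randomized SVD and Nyström approximation [2]. The cost of applying $\Pi$ is proportional to its *sparsity* $s$, the maximum number of nonzero entries in a column.

The standard construction is *SparseStack*. It has $s$ blocks of $b$ rows. Independently in each block, each column has one entry $\pm s^{-1/2}$, with uniform position and sign.

### Previous results

It was conjectured in [2] that SparseStack is a $(d,1/2)$-OSI with $m=O(d)$ and $s=O(1)$. The following is known for $m=O(d)$.

- Sparsity $O(\log d)$ suffices for every fixed $\alpha<1$ (Tropp [6]), even for two-sided embeddings (Heidary [5]).
- Huang, Rudelson and Tikhomirov refuted the conjecture and asked whether *any* constant-sparsity OSI exists with constant $\alpha$ [3, Problem 1.2]. They ruled this out under an *overlap hypothesis*: only $o(n^2/m)$ pairs of columns share two or more nonzero rows.
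- Beretta, Bombari, Glasgow, Meyer, Shin and Woodruff [4] proved that $s=O(\sqrt{\log d})$ suffices for some absolute constant $\alpha>0$. Under a quantitative overlap hypothesis they proved $s=\Omega(\sqrt{\log d/\log\log d})$.

These lower bounds leave open whether correlated supports allow constant sparsity.

### New results

**Theorem 1.** For every $\alpha\in(0,1)$ there is $C_\alpha$ such that, whenever $C_\alpha d\le m\le d^2\le n$, the least sparsity of a $(d,\alpha)$-OSI in $\mathbb R^{m\times n}$ is
$$\Theta_\alpha\left(\sqrt{\frac{\log d}{\log(m/d)}}\right).$$

At linear dimension the answer is therefore $\Theta(\sqrt{\log d})$. For large constant $s$, the optimal dimension is $d^{1+\Theta(1/s^2)}$, compared with $d^{1+\Theta(1/s)}$ for two-sided embeddings [7, 8].

The lower bound comes from a statement about deterministic matrices. Write $A_\Omega$ for the submatrix with columns in $\Omega$, and $\sigma_{\min}(B)=\min_{\|x\|=1}\|Bx\|$. Logarithms are natural. In the next two statements,
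$$d\le\min(m,n),\qquad 0<\alpha\le1,\qquad N=\min(d,n/d),$$
and $c,c'>0$ are absolute constants.

**Theorem 2.** Let $s\ge1$. Suppose at least half the columns of $A\in\mathbb R^{m\times n}$ have norm at most $1$ and at most $s$ nonzero entries. If
$$s^2\log\frac{2m}{\alpha d}\le c\,\alpha\log N,$$
then a uniformly random $d$-subset $\Omega\subseteq[n]$ satisfies $\mathbb E\min\{1,\sigma_{\min}(A_\Omega)^2\}\le\alpha$.

In particular, the main theorem of [3] holds with its overlap hypothesis deleted.

**Corollary 3.** Let $\Pi\in\mathbb R^{m\times n}$ be random, with $\mathbb E\|\Pi\|_F^2\le n$ and at most $sn$ nonzero entries in expectation. Suppose $\Pr[\sigma_{\min}(\Pi_\Omega)^2\ge\alpha]\ge1/2$ for every $d$-set $\Omega$. Then
$$s\ge c'\sqrt{\frac{\alpha\log N}{\log(2m/(\alpha d))}}.$$

This has full strength when $n\ge d^{1+\Omega(1)}$. The conditional bound of [4] also covers smaller $n$, down to order $d\log^3d$.

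**Theorem 4.** For every $\alpha\in(0,1)$ there is $C_\alpha$ such that, if $C_\alpha d\le m\le d^2$, some SparseStack with at most $m$ rows and sparsity $O_\alpha(\sqrt{\log d/\log(m/d)})$ is a $(d,\alpha)$-OSI.

Compared with [4], this gains the factor $\sqrt{\log(m/d)}$ and allows every $\alpha<1$. Corollary 3 and Theorem 4 together give Theorem 1.

### The idea

Li and Liu [1] prove lower bounds for two-sided embeddings by studying random columns that collide in a row. Their key idea is to exploit correlation among the remaining entries. If that correlation is not negligible, it produces stronger collisions at some dyadic scale, and their strength pays for their rarity.

Our lower bound for injections also uses collisions, with a similar trade-off. Here one collision is not enough, because an entire column must be cancelled. The tree construction of [3] cancels each entry of a column by averaging other columns that contain that entry. Correlations can bias these averages. We therefore merge correlated entries into *pieces*, working through dyadic scales, and cancel one piece at a time. Collisions in a large piece are rarer, but proportionally fewer are needed.

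Sections 2 and 3 prove the lower bound, and Section 4 proves the upper bound. Only textbook results are used without proof.

## 2. Splitting a random set into weakly correlated pieces

For $M,p>0$ define
$$\ell_M(p)=\log\Big(1+\frac1{Mp}\Big),\qquad h_M(p)=p\,(2+\ell_M(p)),\qquad h_M(0)=0.$$
The function $\ell_M$ is decreasing, so $h_M$ is subadditive. Also,
$$h_M'(p)=2+\ell_M(p)-\frac1{1+Mp}\ge1+\ell_M(p).\tag{1}$$
In particular, $h_M$ is increasing.

The first lemma is an entropy-decrement argument. Its merging rule resembles WordPiece tokenization [10].

**Lemma 5.** Let $\nu$ be a finitely supported nonnegative measure on finite sets. One can choose a partition $\pi(T)$ of each set $T$ so that the quantities
$$p(\tau)=\nu\{T:\tau\in\pi(T)\},\qquad p(\tau,\sigma)=\nu\{T:\tau,\sigma\in\pi(T)\}$$
satisfy
$$p(\tau,\sigma)\le Mp(\tau)p(\sigma)\quad(\tau\ne\sigma),\qquad \sum_\tau h_M(p(\tau))\le\sum_xh_M(\nu\{T:x\in T\}).$$

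*Proof.* Choose the partitions to minimize $\sum_\tau h_M(p(\tau))$. Comparing with the partitions into singletons gives the second inequality.

Suppose $a=p(\tau,\sigma)>0$. Merge $\tau$ and $\sigma$ in every partition containing both. This lowers $p(\tau)$ and $p(\sigma)$ by $a$ and raises $p(\tau\cup\sigma)$ by $a$. By subadditivity and (1), the objective changes by at most
$$a\big[\ell_M(a)-\ell_M(p(\tau))-\ell_M(p(\sigma))\big].$$
By minimality, the bracket is nonnegative. Exponentiating gives
$$1+\frac1{Ma}\ge\Big(1+\frac1{Mp(\tau)}\Big)\Big(1+\frac1{Mp(\sigma)}\Big)\ge1+\frac1{M^2p(\tau)p(\sigma)},$$
which is the first inequality. ∎

Applying this lemma only once would lose a factor $\log s$ later. We avoid the loss by applying it at every dyadic scale.

**Lemma 6.** Let $X$ be a random set with finitely many possible values and $|X|\le s$. Suppose $\sum_xh_M(\Pr[x\in X])\le s\Lambda$, where $s,\Lambda\ge1$. There is a partition $\mathcal P(X)$, determined by $X$, such that $p(\tau)=\Pr[\tau\in\mathcal P(X)]$ and $p(\tau,\sigma)=\Pr[\tau,\sigma\in\mathcal P(X)]$ satisfy
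$$\sum_{\tau\ne\sigma}\frac{p(\tau,\sigma)^2}{p(\tau)p(\sigma)}\le8Ms,\tag{2}$$
$$\sum_\tau\frac{h_M(p(\tau))}{|\tau|}\le7s\Lambda.\tag{3}$$
The sums range over pieces of positive probability.

*Proof.* Start with $X$ as a single active piece, or with no piece if $X$ is empty. Run stages $j=\lfloor\log_2s\rfloor,\dots,0$. At the start of stage $j$, every active piece has size less than $2^{j+1}$.

At stage $j$, apply Lemma 5 with parameter $M_j=8^{-j}M$ to the measure
$$\nu_j(T)=\Pr[T\text{ is an active piece}].$$
Split the active pieces accordingly. Freeze the resulting pieces of size at least $2^j$, and leave the others active. After stage $0$ all pieces are frozen, and they form $\mathcal P(X)$.

Let $p_j(T)$ and $p_j(T,T')$ be the quantities from Lemma 5 at stage $j$. Since active pieces are disjoint, $p_j(T)$ is the probability that stage $j$ produces $T$. Likewise, $p_j(T,T')$ is the probability that it produces both $T$ and $T'$ from one active piece.

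*Proof of (3).* A final piece with $2^j\le|\tau|<2^{j+1}$ is frozen at stage $j$, so $p(\tau)=p_j(\tau)$. We also have $\nu_j\{T:x\in T\}\le\Pr[x\in X]$ and
$$h_M(p)\le h_{M_j}(p)\le h_M(p)+pj\log8.$$
Hence
$$\sum_{2^j\le|\tau|<2^{j+1}}h_M(p(\tau))\le s(\Lambda+j\log8).$$
Multiplying by $2^{-j}$ and summing gives at most $s(2\Lambda+2\log8)\le7s\Lambda$.

*Proof of (2).* Write $p(\tau,\sigma)=\sum_jP_j(\tau,\sigma)$ according to the stage at which the two pieces are separated. The final partition $\rho_j(T)$ of a piece $T$ produced at stage $j$ depends only on $j$ and $T$. Therefore
$$P_j(\tau,\sigma)=\sum_{T\ne T'}p_j(T,T')\,\mathbf 1[\tau\in\rho_j(T)]\,\mathbf 1[\sigma\in\rho_j(T')]\le M_j\,p(\tau)p(\sigma).$$
At most $2^{j+1}s$ ordered pairs of final pieces of $X$ are separated at stage $j$. Thus
$$\sum_{\tau\ne\sigma}\frac{P_j(\tau,\sigma)^2}{p(\tau)p(\sigma)}\le M_j2^{j+1}s=2Ms\,4^{-j}.$$
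The triangle inequality in $\ell_2$, applied to the sum over $j$, gives (2). ∎

## 3. The lower bound

### Proof of Theorem 2

Let $\mathcal G$ index the columns satisfying the norm and sparsity bounds, and put $n'=|\mathcal G|\ge n/2$. Throughout, $u,v$ are independent and uniform on $\mathcal G$, and $a_u$ is column $u$ of $A$. Set
$$\varepsilon=\frac\alpha{40},\quad D=\Big\lfloor\frac d{16}\Big\rfloor,\quad M=\frac{\varepsilon D}s,\quad \Lambda=6+\log\Big(1+\frac m{\varepsilon^{3/2}D}\Big),\quad H=\frac{9s^2\Lambda}\varepsilon.$$
By taking $c$ small, we may assume that $N$ exceeds any prescribed absolute constant and that
$$H\le\tfrac1{16}\log N,\qquad \alpha\ge1/\log N.\tag{4}$$

**Step 1: split the columns into pieces.** Round the entries of $a_u$ toward zero to multiples of $w=\sqrt{\varepsilon/s}$, obtaining $\tilde a_u$. Then $\|a_u-\tilde a_u\|^2\le\varepsilon$. Encode the rounded column by the set
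$$X_u=\{(i,k)\in[m]\times\mathbb Z:\ \tilde a_u(i)=kw\ne0\}.$$
We have $|X_u|\le s$ and $\sum_{(i,k)\in X_u}|k|\le\|a_u\|_1/w\le s/\sqrt\varepsilon$.

For $x=(i,k)$ put
$$p_x=\Pr[x\in X_u],\qquad q_x=\frac sm\sqrt\varepsilon\,e^{-\sqrt\varepsilon|k|}.$$
Then $\sum_xq_x\le3s$ and $\ell_M(q_x)\le\Lambda-6+\sqrt\varepsilon|k|$. Since $\ell_M(p)\le\ell_M(q)+\log(1+q/p)$, we obtain
$$\sum_xh_M(p_x)\le\sum_x\big(2p_x+p_x\ell_M(q_x)+q_x\big)\le s\Lambda.$$
Apply Lemma 6, and write $\mathcal P_u=\mathcal P(X_u)$. The right side of (2) is now $8\varepsilon D$.

**Step 2: discount what typical columns can cancel.** Define
$$\Sigma=\mathbb E\,a_va_v^{\mathsf T},\qquad R=(\mathrm{Id}+D\Sigma)^{-1},\qquad\|z\|_*^2=z^{\mathsf T}Rz\le\|z\|^2.$$
For fixed $z$ and independent uniform $v_1,\dots,v_D\in\mathcal G$,
$$\mathbb E\operatorname{dist}\big(z,\operatorname{span}(a_{v_1},\dots,a_{v_D})\big)^2\le\|z\|_*^2.\tag{5}$$
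Indeed, put $y=Rz$. The vector $z-\sum_j\langle y,a_{v_j}\rangle a_{v_j}$ has mean $y$ and total variance at most $Dy^{\mathsf T}\Sigma y$. Finally, $\|y\|^2+Dy^{\mathsf T}\Sigma y=z^{\mathsf T}Rz$.

**Step 3: reconstruct a column from its collisions.** Define
$$\kappa(u,v)=\sum_{\tau\in\mathcal P_u\cap\mathcal P_v}\frac1{p(\tau)},\qquad\hat a_u=\mathbb E_v[\kappa(u,v)a_v].$$
Thus $\hat a_u$ is the sum, over the pieces of $u$, of the average column containing that piece. We claim that
$$\mathbb E\|a_u-\hat a_u\|_*^2\le9\varepsilon.\tag{6}$$

Let $W$ have entries $W_{u\tau}=\mathbf 1[\tau\in\mathcal P_u]/\sqrt{n'p(\tau)}$, and let $Q$ be the orthogonal projection onto its column space. The matrices $WW^{\mathsf T}$ and $W^{\mathsf T}W$ have the same nonzero eigenvalues. So (2) gives
$$\|Q-WW^{\mathsf T}\|_F^2\le\|\mathrm{Id}-W^{\mathsf T}W\|_F^2\le8\varepsilon D.$$

Let $G$ have rows $(R^{1/2}a_u)^{\mathsf T}/\sqrt{n'}$. Then $\|G\|^2=\|R^{1/2}\Sigma R^{1/2}\|\le1/D$. Define $\tilde G$ in the same way from the $\tilde a_u$. Each $\tilde a_u$ is a sum of vectors determined by its individual pieces, so $Q\tilde G=\tilde G$.

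Since $(WW^{\mathsf T})_{uv}=\kappa(u,v)/n'$, the left side of (6) equals
$$\|(\mathrm{Id}-WW^{\mathsf T})G\|_F^2=\|(\mathrm{Id}-Q)(G-\tilde G)\|_F^2+\|(Q-WW^{\mathsf T})G\|_F^2\le\varepsilon+8\varepsilon.$$

**Step 4: sample the collisions.** This step is a form of Maurey's empirical method. A *Poisson sample of intensity $f$* is a multiset containing each $v\in\mathcal G$ independently $\operatorname{Poisson}(f(v)/n')$ times. Set
$$t_\tau=\frac s{\varepsilon|\tau|},\qquad\lambda_u(v)=\sum_{\tau\in\mathcal P_u\cap\mathcal P_v}\frac{t_\tau}{p(\tau)}.$$
Given $u$, let $\xi$ be a Poisson sample of intensity $\lambda_u$. The vector
$$\sum_{v\in\xi}\frac{\kappa(u,v)}{\lambda_u(v)}\,a_v$$
has mean $\hat a_u$. With the convention $0/0=0$, its total variance is at most
$$\mathbb E_v\frac{\kappa(u,v)^2}{\lambda_u(v)}\le\mathbb E_v\sum_{\tau\in\mathcal P_u\cap\mathcal P_v}\frac1{t_\tau p(\tau)}=\sum_{\tau\in\mathcal P_u}\frac1{t_\tau}\le\varepsilon,$$
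where the first inequality is Cauchy–Schwarz.

Call a pair $(u,\xi)$ a *witness* if some $z\in a_u+\operatorname{span}\{a_v:v\in\xi\}$ has $\|z\|_*^2\le20\varepsilon$. By (6) and Markov's inequality, the pair just sampled is a witness with probability at least $1/2$.

**Step 5: bound the rarity of witnesses.** Replace the intensity by $\lambda'_u=\min(\lambda_u,D)$, and let $q$ be the probability of a witness under this new law. The relative entropy of the old law of $(u,\xi)$ with respect to the new one is
$$\mathbb E_{u,v}\Big[\lambda_u(v)\log\frac{\lambda_u(v)}{\lambda'_u(v)}-\lambda_u(v)+\lambda'_u(v)\Big]\le\mathbb E_{u,v}\Big[\lambda_u(v)\log\Big(1+\frac{\lambda_u(v)}D\Big)\Big].$$
Expand $\lambda_u(v)$ over pieces and use $\log(1+x+y)\le\log(1+x)+y$. The right side is then at most
$$\sum_\tau t_\tau p(\tau)\log\Big(1+\frac{t_\tau}{Dp(\tau)}\Big)+\frac1D\sum_{\tau\ne\sigma}t_\tau t_\sigma\frac{p(\tau,\sigma)^2}{p(\tau)p(\sigma)}.$$
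Since $t_\tau\le s/\varepsilon=D/M$, inequalities (3) and (2) bound this by
$$\frac{7s^2\Lambda}\varepsilon+\frac{8s^2}\varepsilon\le H.$$
The data-processing inequality, applied to the witness event, gives $H\ge\frac12\log(1/q)-\log2$. By (4),
$$q\ge\tfrac14e^{-2H}\ge\tfrac14N^{-1/8}.\tag{7}$$

**Step 6: find a witness in a uniform sample.** Draw $r=\lceil N^{1/4}\rceil$ independent pairs $(u_k,\xi_k)$ from the law of Step 5. Call the $u_k$ *roots*. By (7), one of the pairs is a witness except with probability $\exp(-N^{1/8}/4)$.

Given the roots, the multiset union of the $\xi_k$ is a Poisson sample of intensity $f=\sum_k\lambda'_{u_k}$. Keep each of its points $v$ with probability $\min(1,D/f(v))$, and add an independent Poisson sample of intensity $(D-f)_+$. The result, $\Xi$, is a Poisson sample of constant intensity $D$ conditionally on the roots. Hence it is independent of them.

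For $x_k\in[0,1]$ we have $(\sum_kx_k-1)_+\le\sum_{k<l}x_kx_l$. This follows by taking expectations in $Y-1\le\binom Y2$, where $Y$ is a sum of independent Bernoulli variables with means $x_k$. Also, for every $v$,
$$\mathbb E_u\lambda'_u(v)\le\sum_{\tau\in\mathcal P_v}t_\tau\le s^2/\varepsilon\le\log N.$$
The expected number of discarded points is therefore
$$\mathbb E\,(f(v)-D)_+\le r^2(\log N)^2/D.$$

Now draw fresh uniform $v_1,\dots,v_D\in\mathcal G$. The probability that some root occurs in $\Xi$ or among the $v_j$ is at most $2rD/n'\le r/N$.

Let $S$ be the set of indices occurring among the roots, in $\Xi$, or among the $v_j$. By Chebyshev's inequality,
$$|S|\le4D\le d/4\le|\Omega\cap\mathcal G|$$
except with probability $O(1/d)$. The laws of $S$ and $\Omega\cap\mathcal G$ are both invariant under permutations of $\mathcal G$. We can therefore couple them as initial segments of one random ordering. Then $S\subseteq\Omega$ except with probability $O(1/d)$.

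All the exceptional events together have probability $O(N^{-1/3})$, which is at most $\alpha/2$ by (4).

If there is a witness, take the first one, $(u_k,\xi_k)$, and fix a corresponding vector $z$. This choice is independent of the $v_j$. Outside the exceptional events, every vector in $z+\operatorname{span}(a_{v_1},\dots,a_{v_D})$ has the form $A_\Omega x$ with $x_{u_k}=1$. Its norm is therefore at least $\sigma_{\min}(A_\Omega)$. By (5),
$$\mathbb E\min\{1,\sigma_{\min}(A_\Omega)^2\}\le20\varepsilon+\alpha/2=\alpha.\qquad∎$$

### Proof of Corollary 3

Every column is nonzero with probability at least $1/2$, so $s\ge1/2$. With probability at least $3/4$, we have $\|\Pi\|_F^2\le8n$ and $\Pi$ has at most $8sn$ nonzero entries. In that case, at least half the columns of $\Pi/\sqrt{32}$ have norm at most $1$ and at most $32s$ nonzero entries.

Suppose the claimed bound fails for a sufficiently small $c'$. Then Theorem 2 applies to every such matrix, with parameters $32s$ and $\alpha/256$. Markov's inequality gives
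$$\Pr_\Omega[\sigma_{\min}(\Pi_\Omega)^2\ge\alpha]\le1/8.$$
The success probability over both $\Pi$ and $\Omega$ is then at most $1/4+1/8<1/2$, a contradiction. ∎

## 4. The upper bound

We follow the plan of [4]: confine the loss to a small set of coordinates by minimax, then isolate those coordinates in two tiers. A moment estimate supplies the gain of $\log(m/d)$. Repeating the plan over many independent groups of blocks brings the injectivity close to $1$.

Notation in this section is independent of Section 3. Put $K=m/d\le d$ and
$$\varepsilon=\frac{1-\alpha}{21},\qquad L=\lceil1/\varepsilon\rceil,\qquad\delta=\frac1{120L},\qquad C_0=\frac8{\varepsilon^5\delta},$$
$$t=\Big\lceil C_1\sqrt{\log d/\log K}\Big\rceil,\qquad s=Lt,\qquad b=\lfloor m/s\rfloor.$$
We first choose $C_1$ large in terms of $\alpha$. We then assume that $K$, and hence $d$, is sufficiently large. In particular, $t\ge C_1$ and $tb\ge Kd/(2L)$.

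The SparseStack $\Pi$ is $L^{-1/2}$ times a stack of $L$ independent copies of a SparseStack $\Phi$ with $t$ blocks of $b$ rows. Independence of the signs gives $\mathbb E\|\Pi y\|^2=\|y\|^2$.

Fix a $d$-dimensional subspace $V$. Let $U\in\mathbb R^{n\times d}$ have orthonormal columns spanning $V$. Denote its rows by $u_i^{\mathsf T}$, and write $U_S$ for the submatrix with rows in $S$.

### 4.1 A moment estimate

The proof of the next lemma adapts Heidary's operator method [5]. We grade by the number of random entries involved, which yields the logarithmic gain.

**Lemma 7.** Let $G$ have at most $d$ rows and independent symmetric entries in $\{0,\pm1\}$, each nonzero with probability at most $p$. Let $Z$ be a fixed matrix with $d$ columns and $\|Z\|\le1$. Put $\lambda=\sqrt{2pd}$ and $q=\lceil\log(2d)\rceil$, and assume $q\le d$. If $\theta\ge\lambda$ and $\theta^2\log(\theta/\lambda)\ge q$, then $\mathbb E\|GZ\|\le5\theta$.

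*Proof.* Let
$$X=\begin{pmatrix}0&GZ\\(GZ)^{\mathsf T}&0\end{pmatrix}$$
act by multiplication on the $L^2$ space of vector-valued functions of $G$. For an entry $g_\mu$ of $G$, let $E_\mu$ denote averaging over that entry.

The space is the orthogonal sum of its Hoeffding components $\mathcal H_S$. On $\mathcal H_S$, we have $E_\mu=0$ for $\mu\in S$ and $E_\mu=1$ otherwise. Call $|S|$ the *level*. Put $c_\mu=E_\mu g_\mu$. Since $E_\mu g_\mu E_\mu=0$,
$$g_\mu=c_\mu^*+c_\mu+(1-E_\mu)g_\mu(1-E_\mu).$$
Accordingly, $X=X^++X^-+X^0$. These operators raise the level by one, lower it by one, and preserve it, respectively. Also $X^-=(X^+)^*$.

The operator $X^0$ preserves each $\mathcal H_S$. There it is the compression of the version of $X$ in which entries of $G$ outside $S$ are set to zero. That modified $G$ has Frobenius norm at most $\sqrt{|S|}$. So $\|X^0\|\le\sqrt j$ on level $j$.

Next we bound $X^+$. Operators belonging to different entries commute, and
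$$c_\mu c_\mu^*\preceq p,\qquad c_\mu^*c_\mu\preceq p(1-E_\mu).$$
For $f$ of level $j$, it follows that $\sum_\mu\|c_\mu f\|^2\le pj\|f\|^2$. It also follows that, for fixed matrices $B_\mu$,
$$\Big\|\sum_\mu B_\mu c_\mu^*f\Big\|^2\le p\sum_\mu\|B_\mu f\|^2+\sum_{\mu,\nu}\langle B_\mu c_\nu f,B_\nu c_\mu f\rangle.\tag{8}$$
In the last sum we have added the nonnegative terms with $\mu=\nu$.

Let $z_i^{\mathsf T}$ be the rows of $Z$. The two blocks of $X^+$ correspond to $B_{ri}=e_rz_i^{\mathsf T}$ and $B_{ri}=z_ie_r^{\mathsf T}$. In both cases the first term of (8) is at most $pd\|f\|^2$.

In the first case, Cauchy–Schwarz bounds the second term by
$$\sum_{r,i,i'}\|z_i^{\mathsf T}c_{ri'}f\|^2\le\sum_\mu\|c_\mu f\|^2.$$
In the second case, put $y_{rr'}=\sum_iz_i\,c_{ri}f_{r'}$. The second term equals
$$\sum_{r,r'}\langle y_{rr'},y_{r'r}\rangle\le\sum_{r,r'}\|y_{rr'}\|^2\le\sum_\mu\|c_\mu f\|^2.$$
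Hence $\|X^\pm\|\le\sqrt{p(d+q)}\le\lambda$ on levels at most $q$.

For a constant unit vector $e$, expand $X^qe$ into $3^q$ words in $X^+,X^-,X^0$. A word with exactly $j$ letters $X^\pm$ stays at level at most $j$. Its norm is therefore at most $\lambda^jj^{(q-j)/2}$. If $j\le\theta^2$, this is at most $\theta^q$. If $j>\theta^2$, it is at most
$$\theta^q\exp\Big(-j\log\frac\theta\lambda+\frac{qj}{2\theta^2}\Big)\le\theta^q.$$
Summing $\mathbb E\|X^qe\|^2$ over a basis gives $\mathbb E\operatorname{tr}X^{2q}\le2d(3\theta)^{2q}$. Thus $\mathbb E\|GZ\|\le3(2d)^{1/(2q)}\theta\le5\theta$. ∎

### 4.2 Recovering a fixed set of coordinates

For $i\in I\subseteq[n]$, call a row *$I$-private to $i$* if $i$ is the only column of $\Phi_I$ that is nonzero in that row. Let $w_i(I)$ be the number of such rows divided by $t$.

**Lemma 8.** Fix $I$ with $|I|\le d$. With probability at least $1-\delta$, the following holds for every $S\subseteq I$ and every unit $y\in V$. The rows that are $I$-private to members of $S$ contribute at least
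$$\sum_{i\in S}w_i(I)^2y_i^2-2\varepsilon$$
to $\|\Phi y\|^2$.

*Proof.* Condition on $\Phi_I$, and obtain $B$ from it by zeroing all non-private rows. The columns of $B$ have disjoint supports, $\|B\|\le1$, and
$$B^{\mathsf T}\Phi y=(w_i(I)y_i)_{i\in I}+B^{\mathsf T}\Phi_{I^c}y_{I^c}.$$
If $\|B^{\mathsf T}\Phi_{I^c}U_{I^c}\|\le\varepsilon$, the conclusion follows by restricting this identity to $S$ and taking squared norms. By Markov's inequality, it suffices to bound the expectation of this operator norm by $\varepsilon\delta$.

We pass to independent entries using the coupling in [5]. Let $\zeta\in\{0,\pm1\}^b$ have independent symmetric entries, each nonzero with probability $1/b$. Obtain $\xi$ by keeping one uniformly chosen nonzero entry of $\zeta$. If $\zeta=0$, let $\xi$ be a uniform signed basis vector. By symmetry, $\xi$ is a uniform signed basis vector and
$$\mathbb E[\zeta\mid\xi]=\Pr[\zeta\ne0]\,\xi,\qquad\Pr[\zeta\ne0]\ge\tfrac12.$$
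Use this coupling in every block of every column outside $I$. Jensen's inequality gives
$$\mathbb E\|B^{\mathsf T}\Phi_{I^c}U_{I^c}\|\le\frac2t\,\mathbb E\|GU_{I^c}\|.$$
Here $G$ has $|I|$ rows and independent entries, each a sum of at most $t$ independent copies of an entry of $\zeta$. In particular, $\Pr[|G_{ri}|\ge l]\le p^l$, where $p=t/b=O((\log d)/d)$.

Write $G=\sum_{l\ge1}G^{(l)}$, where $G^{(l)}_{ri}=\operatorname{sign}(G_{ri})\mathbf 1[|G_{ri}|\ge l]$. Using Frobenius norms,
$$\sum_{l\ge3}\mathbb E\|G^{(l)}U_{I^c}\|\le\sum_{l\ge3}dp^{l/2}=o(1)\qquad(d\to\infty).$$
For $l=1,2$, apply Lemma 7 with $\theta=\varepsilon\delta t/40$. We have $\lambda\le2t\sqrt{L/K}$, so $\theta/\lambda\ge K^{1/4}$ for large $K$. Since $t^2\log K\ge C_1^2\log d$, the hypothesis of Lemma 7 holds for large $C_1$. The resulting bound is $(2/t)(10\theta+o(1))\le\varepsilon\delta$. ∎

### 4.3 Confining the loss to few coordinates

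The next proof uses Gaussian smoothing and relative entropy, as in Oliveira [9], followed by the minimax step of [4].

**Lemma 9.** Fix $I$ with $|I|\le\varepsilon b$. With probability at least $1-2\delta$, there is a set $J\subseteq I^c$ with $|J|\le C_0d/t$ and the following property. For every unit $y\in V$, the rows on which $\Phi_I$ vanishes contribute at least
$$\sum_{i\notin I\cup J}y_i^2-13\varepsilon$$
to $\|\Phi y\|^2$.

*Proof.* Condition on $\Phi_I$ and let $\mathcal R$ be this set of rows, so that $(1-\varepsilon)tb\le|\mathcal R|\le tb$. For $y=Ux$, put $z_r=\sqrt t\,(\Phi y)_r$. Define the positive semidefinite matrix $M$ by
$$x^{\mathsf T}Mx=\frac1t\sum_{r\in\mathcal R}z_r^2.$$
Then $\mathbb E\operatorname{tr}M\le d$. Set
$$\eta=\varepsilon\delta,\qquad\beta=\frac d{\varepsilon\eta},\qquad\gamma^2=\frac{\varepsilon t}{4\beta},\qquad\varphi(z)=z^2-(|z|-\gamma)_+^2.$$
The function $\varphi$ is convex and $2\gamma$-Lipschitz, and $z^2-z^4/\gamma^2\le\varphi(z)\le z^2$.

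Let $F(x)=t^{-1}\sum_{r\in\mathcal R}\varphi(z_r)$ and $\bar F(x)=\mathbb EF(x)$. Resampling column $i$ in one block changes $F(x)$ by at most $4\gamma|y_i|/t$. The exponential-moment form of the bounded-differences inequality gives
$$\mathbb E\,e^{\beta(\bar F(x)-F(x))}\le e^{2\beta^2\gamma^2\|x\|^2/t}=e^{\beta\varepsilon\|x\|^2/2}.$$
Let $\pi_0$ be the centered Gaussian measure with covariance $(\eta/d)\mathrm{Id}$. By Fubini's theorem and Markov's inequality, with probability at least $1-2\delta$,
$$\int e^{\beta(\bar F-F-\varepsilon\|x\|^2/2)}\,d\pi_0\le1/\delta,\qquad\operatorname{tr}M\le d/\delta.$$
Assume both inequalities hold.

Take any $\rho\succeq0$ of trace one. Let $\pi$ be the centered Gaussian measure with covariance $\Gamma=\rho+(\eta/d)\mathrm{Id}$. Then $\operatorname{tr}\Gamma\le2$ and $\mathrm{KL}(\pi\|\pi_0)\le d/(2\eta)$. The variational inequality
$$\int f\,d\pi\le\mathrm{KL}(\pi\|\pi_0)+\log\int e^f\,d\pi_0$$
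gives $\int(\bar F-F)\,d\pi\le2\varepsilon$. Hence
$$\int\bar F\,d\pi\le\operatorname{tr}(M\Gamma)+2\varepsilon\le\operatorname{tr}(M\rho)+3\varepsilon.\tag{9}$$

To bound the left side from below, put $v_i=u_i^{\mathsf T}\Gamma u_i$, so that $\sum_iv_i\le2$. The set $J_\rho=\{i\notin I:v_i>\varepsilon\gamma^2\}$ has size at most
$$k_0=2/(\varepsilon\gamma^2)=\varepsilon C_0d/t.$$
Let $y'$ be the restriction of $y$ to the complement of $I\cup J_\rho$. Each $z_r$ is a sum of independent centered terms. By Jensen's inequality, dropping the terms in $J_\rho$ cannot increase $\mathbb E\varphi(z_r)$. Computing second and fourth moments then gives
$$\bar F(x)\ge(1-\varepsilon)\|y'\|^2-\gamma^{-2}\big(\|y'\|_4^4+3\|x\|^4/b\big).$$
We have $\int\|y'\|_4^4\,d\pi\le6\varepsilon\gamma^2$ and $\int\|x\|^4\,d\pi\le12$. Also $36/(b\gamma^2)\le\varepsilon$ for large $K$. Combining these estimates with (9),
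$$\operatorname{tr}(M\rho)\ge\sum_{i\notin I\cup J_\rho}u_i^{\mathsf T}\rho\,u_i-12\varepsilon.$$

This holds for every $\rho$. By the minimax theorem, there is a single $\omega\in[0,1]^{I^c}$ with $\sum_i\omega_i\le k_0$ such that
$$M\succeq\sum_{i\notin I}(1-\omega_i)u_iu_i^{\mathsf T}-12\varepsilon\,\mathrm{Id}.$$
Take $J=\{i:\omega_i>\varepsilon\}$. ∎

### 4.4 Proof of Theorem 4

Expose the $L$ copies of $\Phi$ one at a time. We maintain sets $I^*\subseteq I$, initially empty, that depend only on the copies already exposed. Each successful round adds at most $C_0d/t$ elements to $I$ and at most $bK^{-\varepsilon t/4}/L$ elements to $I^*$. By our choice of constants, we therefore always have
$$|I|\le d,\qquad|I|/b\le K^{-1/2}\le\varepsilon,\qquad|I^*|/b\le K^{-\varepsilon t/4}.$$

If a fixed set $S$ satisfies $|S|/b\le x\le4^{-1/\varepsilon}$, then independence of the blocks gives, for each $i\in S$,
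$$\Pr[w_i(S)<1-\varepsilon]\le2^tx^{\varepsilon t}\le x^{\varepsilon t/2}.\tag{10}$$

A round is *successful* if the fresh copy $\Phi$ has the following four properties.

1. The conclusion of Lemma 9 holds for $I$, producing a set $J$.
2. The conclusion of Lemma 8 holds for both $I$ and $I^*$.
3. The set $J^*=\{i\in I\setminus I^*:w_i(I)<1-\varepsilon\}$ has size at most $bK^{-\varepsilon t/4}/L$.
4. Every $i\in I^*$ has $w_i(I^*)\ge1-\varepsilon$.

Properties 1 and 2 each fail with probability at most $2\delta$. By (10), $\mathbb E|J^*|\le bK^{-1/2}K^{-\varepsilon t/4}$, so property 3 fails with probability at most $LK^{-1/2}\le\delta$. By (10) again, property 4 fails with probability at most
$$dK^{-\varepsilon^2t^2/8}\le d^{\,1-\varepsilon^2C_1^2/8}\le\delta.$$
After a successful round, add $J$ to $I$ and $J^*$ to $I^*$. All rounds succeed with probability at least $1-6L\delta=19/20$.

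In a successful round, consider three sets of rows, defined before the update:

- the rows that are $I^*$-private to members of $I^*$;
- the rows that are $I$-private to members of $I\setminus I^*$;
- the rows on which $\Phi_I$ vanishes.

These sets are disjoint. Adding their contributions and using $(1-\varepsilon)^2\ge1-2\varepsilon$, we obtain for every unit $y\in V$
$$\|\Phi y\|^2\ge1-\sum_{i\in J\cup J^*}y_i^2-19\varepsilon.$$
Each coordinate belongs to $J$ in at most one round and to $J^*$ in at most one round. Averaging over the rounds gives
$$\|\Pi y\|^2\ge1-2/L-19\varepsilon\ge1-21\varepsilon=\alpha.\qquad∎$$
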